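\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remarks}{Remarks}
\newtheorem{examples}{Examples}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\HCM}{\mathrm{HCM}}
\newcommand{\GGC}{\mathrm{GGC}}
\newcommand{\Gam}{\mathrm{Gamma}}

\begin{document}
\title{A canonical representation of $\HM_2$-densities and sharp shape bounds for scale mixtures of gamma distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canonical representations of the hyperbolically monotone functions of order $k$ ($\HM_k$) have been known for $k=1$ and $k=\infty$. We find one for $k=2$. Up to boundary conditions, $f$ is $\HM_2$ if and only if $q=-(\log f(e^x))''$ satisfies $q\ge0$ and $q''\le q+6q^2$. The measure $q+6q^2-q''$ can be prescribed freely and, together with the support, determines $f$ up to a factor $Cx^\gamma$. We also prove three results for general $k$. Products of independent $\HM_k$ variables are $\HM_k$ for real $k\ge1$, as conjectured by Behme and Bondesson. All scale mixtures of $\Gam(r)$ distributions with an $\HM_k$ mixing density are infinitely divisible if and only if $r\le k+2$. Finally, no non-integer power of a function preserves $\HM_k$ for all $k$, which answers a question of Bondesson and Simon.
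\end{abstract}

\section{Introduction}

Hyperbolic monotonicity is a tool for proving infinite divisibility. Bondesson \cite{LB92} showed that every hyperbolically completely monotone ($\HCM$) density is a generalized gamma convolution ($\GGC$), and he developed the classes $\HM_k$ of finite order in \cite{LB97}. Behme and Bondesson \cite{BB} proved that, for integer $k$, a $\Gam(k)$ random variable (rv) times an independent $\HM_k$ rv is a $\GGC$. The case $k=1$ is due to Roynette et al.\ \cite{RVY}, and Sj\"odin \cite{Sj} extended the result to real $k$.

To use these theorems one must be able to recognize $\HM_k$-densities. The classes $\HM_1$ and $\HCM$ have explicit exponential representations. Finding a representation for $1<k<\infty$ is posed as an open problem in \cite[Section 2.1]{BB}. The closest earlier work is that of Bondesson and Simon \cite{BS}. They describe the functions all of whose positive powers are $\HM_k$, a subclass on which the problem becomes linear. For the full class they leave the problem open, and they point out that a solution cannot be of exponential type.

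We solve the problem for $k=2$, the order used in the application to excursions in \cite[Section 4.1]{BB}. The class $\HM_2$ turns out to be described by one nonlinear differential inequality, and its members are parametrized by arbitrary nonnegative measures. For $k\ge3$ we do not obtain a representation. We do, however, settle three other questions about general orders.

Section~\ref{secback} collects the facts that we use. The representation is stated and proved in Section~\ref{secmain}. The results for general orders are in Section~\ref{secgeneral}. Applications follow in Section~\ref{secappl}, and Section~\ref{secfinal} describes what remains open.

\section{Background}\label{secback}

\subsection{Hyperbolic monotonicity}

Throughout, $f$ is a nonnegative measurable function on $(0,\infty)$ that does not vanish almost everywhere.

\begin{definition}
Let $k\ge1$ be real. The function $f$ is $\HM_k$ if, for each $u>0$, the function $f(uv)f(u/v)$ of $w=v+v^{-1}$ is $k$-monotone, that is,
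\begin{equation}\label{repr}
f(uv)f(u/v)=c_u+\int_{(w,\infty)}(\lambda-w)^{k-1}H_u(d\lambda)
\end{equation}
with $c_u\ge0$ and a nonnegative measure $H_u$. (For $k=1$ the values at jumps are immaterial.) It is $\HCM$ if it is $\HM_k$ for all $k$. We write $X\sim\HM_k$ if $X$ has an $\HM_k$-density.
\end{definition}

For $k=2$ the condition says that $f(uv)f(u/v)$ is non-increasing and convex in $w$. For a density $c_u=0$. The classes decrease in $k$, and $X\sim\HM_k$ if and only if $1/X\sim\HM_k$. The functions $x^\gamma$, $e^{-cx}$, $e^{-c/x}$ and $e^{-c(\log x)^2}$, with $c\ge0$, are $\HCM$. The functions $(1-x)_+^{k-1}$ and $(x-1)_+^{k-1}$ are $\HM_k$. Multiplication by an $\HCM$ function preserves $\HM_k$, as is seen by expanding $e^{c(\lambda-w)}(\lambda-w)_+^{k-1}$ in powers of $\lambda-w$.

We mostly work with $g(x)=f(e^x)$ and
\[
h(x,y)=g(x+y)g(x-y),\qquad w=2\cosh y .
\]
Since powers of $x$ play no role, $X\sim\HM_k$ if and only if the density of $\log X$ is the function $g$ of an $\HM_k$ function.

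\begin{proposition}[\cite{LB97}]\label{propLB}
A function $f$ is $\HM_1$ if and only if $g$ is logconcave. If $k$ is an integer and $X_1,X_2\sim\HM_k$ are independent, then $X_1X_2\sim\HM_k$ and $X_1/X_2\sim\HM_k$.
\end{proposition}

\subsection{Generalized gamma convolutions and two larger classes}

A $\GGC$ is a distribution on $[0,\infty)$ whose Laplace transform (LT) $\phi$ satisfies
\[
-\frac{\phi'(s)}{\phi(s)}=a+\int_{(0,\infty)}\frac{U(dt)}{s+t},
\]
where $a\ge0$ is the left-extremity and $U$ is a nonnegative measure. Bondesson's class $T_2$ consists of the infinitely divisible (ID) distributions on $[0,\infty)$ whose L\'evy measure has a completely monotone density. We have $\GGC\subset T_2\subset\mathrm{ID}$, and each class is closed under convolution and weak limits. The LT of a distribution in $T_2$ extends analytically and without zeros to $\mathbb C\setminus(-\infty,0]$. See \cite{LB92,SSV}.

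\begin{proposition}[\cite{BB} for integer $k$, \cite{Sj} for real $k$]\label{propBB}
If $0<r\le k$ and $Y\sim\Gam(r,1)$ and $X\sim\HM_k$ are independent, then $YX$ and $Y/X$ are $\GGC$s.
\end{proposition}

\begin{proposition}\label{propK}
Every scale mixture of $\Gam(1)$ distributions belongs to $T_2$ (Steutel; see \cite[Chapter 9]{SSV}). Every scale mixture of $\Gam(2)$ distributions is ID (Kristiansen \cite{Kr}).
\end{proposition}

\section{Main result}\label{secmain}

\subsection{Formulation of the main result and comments}

Differential equations and inequalities are understood in the sense of distributions.

\begin{theorem}\label{main}
{\rm(a)} Let $I=(\alpha,\beta)$ be an open interval, bounded or not, and let $\mu$ be any nonnegative Radon measure on $I$. There is exactly one continuous function $q=q_{I,\mu}\ge0$ on $I$ that solves
\begin{equation}\label{ode}
-q''+q+6q^2=\mu
\end{equation}
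and tends to $\infty$ at each finite endpoint of $I$.

{\rm(b)} With $g(x)=f(e^x)$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ is $\HM_2$.
\item[\rm(ii)] There is an open interval $I$ such that $g$ vanishes outside $I$, is positive and of class $C^2$ on $I$, and tends to $0$ at each finite endpoint of $I$, and such that $q=-(\log g)''$ satisfies
\begin{equation}\label{ineq}
q\ge0,\qquad q''\le q+6q^2\qquad\text{on }I.
\end{equation}
\item[\rm(iii)] For some $I$ and $\mu$ as in {\rm(a)} and some $x_0\in I$, $C>0$ and $\gamma\in\RR$, the function $g$ vanishes outside $I$ and
\begin{equation}\label{canon}
g(x)=C\exp\Big(\gamma x-\int_{x_0}^x(x-y)\,q_{I,\mu}(y)\,dy\Big),\qquad x\in I.
\end{equation}
\end{enumerate}
The pair $(I,\mu)$ is determined by $f$, and so are $C$ and $\gamma$ once $x_0$ is fixed.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item No growth condition is imposed on $\mu$. The result parallels the case $k=1$, where $-(\log g)''$ itself is an arbitrary nonnegative measure.
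\item For $f\in\HM_2$ and $p>0$, the theorem shows that $f^p\in\HM_2$ if and only if $q''\le q+6pq^2$. Letting $p\to0$ gives the linear condition $q''\le q$, which is the case $k=2$ of the criterion in \cite{BS}.
\item If $f=f_1f_2$ with $\HM_2$ factors, then $\mu=\mu_1+\mu_2+12q_1q_2\,dx$ on $I$. By Lemma~\ref{lemLip} below, $q_i$ has no zero unless $f_i(x)=Cx^\gamma$. Hence every singular measure $\mu$ gives a function with no nontrivial factorization in $\HM_2$. In $\HM_1$ and $\HCM$, by contrast, every function has roots of all orders.
\item Part (a) is proved by the classical method of Keller and Osserman; compare Brezis \cite{Br}. The heart of the theorem is Lemma~\ref{lemTwo}, which passes from the local inequality \eqref{ineq} to an inequality between any two points of $I$.
\end{enumerate}
\end{remarks}

\subsection{Proof of the main result}

For $t>0$ put
\[
c(t)=\tfrac12\coth\tfrac t2,\qquad \sigma(t)=\frac1{4\sinh^2(t/2)}=c(t)^2-\tfrac14=-c'(t),
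\]
and let $\sigma(\infty)=0$. For $z\ge0$ put $\rho(z)=z\sqrt{1+4z}$. Then $\rho'\ge1$ and
\begin{equation}\label{ids}
\rho(z)\rho'(z)=z+6z^2,\qquad -\sigma'=\rho(\sigma)=2c^3-\tfrac12c,\qquad\sigma''=\sigma+6\sigma^2 .
\end{equation}
If a continuous $q$ satisfies \eqref{ineq}, then \eqref{ode} defines a nonnegative measure $\mu$. So $q$ is locally Lipschitz and $q'$ is locally of bounded variation. We use the right-continuous version of $q'$.

\begin{lemma}\label{lemLip}
Let $q$ be continuous on $I$, satisfy \eqref{ineq}, and be unbounded near each finite endpoint. Then $|q'|\le\rho(q)$. Moreover, either $q\equiv0$ and $I=\RR$, or $q=\sigma(d)$ for a function $d>0$ with Lipschitz constant at most $1$. In both cases
\begin{equation}\label{lower}
q(x)\ge\max\{\sigma(x-\alpha),\,\sigma(\beta-x)\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\rho(q)+q'$. By \eqref{ode} and \eqref{ids}, $dz=\rho'(q)z\,dx-\mu(dx)$. Hence $z\exp(-\int^x\rho'(q))$ is non-increasing. If $z(x_1)<0$, then $q'\le z\le z(x_1)<0$ on $[x_1,\beta)$. For $\beta=\infty$ this contradicts $q\ge0$, and for $\beta<\infty$ it makes $q$ bounded near $\beta$. Thus $q'\ge-\rho(q)$, and reflection gives $q'\le\rho(q)$.

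If $q$ has a zero, Gronwall's lemma gives $q\equiv0$, and then $I=\RR$. Otherwise $d=\sigma^{-1}(q)$ satisfies $|d'|=|q'|/\rho(q)\le1$. At a finite endpoint $\liminf d=0$. So $d(x)\le\min(x-\alpha,\beta-x)$, which is \eqref{lower}.
\end{proof}

Suppose that $g$ is positive and $C^2$ on $I$. For $b<a$ in $I$ define
\[
Q=\int_b^aq(x)\,dx,\qquad N(a,b)=Q^2+2c(a-b)\,Q-q(a)-q(b).
\]
With $a=x+y$ and $b=x-y$ we have $h_y=-Qh$ and $h_{yy}=(Q^2-q(a)-q(b))h$. Therefore
\begin{equation}\label{hww}
\frac{\partial h}{\partial w}=-\frac{Qh}{2\sinh y},\qquad
\frac{\partial^2h}{\partial w^2}=\frac{N(a,b)\,h}{4\sinh^2y}.
\end{equation}

\begin{lemma}\label{lemTwo}
Under the assumptions of Lemma~\ref{lemLip}, $N(a,b)\ge0$ for all $b<a$ in $I$.
\end{lemma}

\begin{proof}
We may assume that $q=\sigma(d)$. Fix $b$, and let primes denote derivatives with respect to $a$. Put
\[
\ell=a-b,\qquad A=q(a),\qquad S=\sigma(\ell),\qquad P=Q+c(\ell).
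\]
Then $N=P^2-A-S-\frac14-q(b)$ and $P'=A-S$, so
\begin{equation}\label{Nprime}
N'=2P(A-S)-A'-S'.
\end{equation}
Since $N$ is locally Lipschitz and tends to $0$ as $a\downarrow b$, it suffices to prove $N'\ge0$. The function $a-b-d(a)$ is non-decreasing and is negative for $a$ near $b$. So there is an $a_*\in(b,\beta]$ such that $S>A$ on $(b,a_*)$ and $S\le A$ on $[a_*,\beta)$. We treat the two ranges separately.

\emph{The range $b<a<a_*$.} Consider
\[
Z=\frac{N'}{S-A}=-2P-\frac{A'+S'}{S-A}.
\]
Put $e=\rho(A)^2-A'^2$, which is nonnegative by Lemma~\ref{lemLip}. By \eqref{ode} and \eqref{ids},
\[
(S-A)\,dZ=\mu(da)+\Big(2(S-A)^2-A-6A^2-S-6S^2+\frac{\rho(S)^2-\rho(A)^2+e}{S-A}\Big)da .
\]
Now $(\rho(S)^2-\rho(A)^2)/(S-A)=S+A+4(S^2+SA+A^2)$, and all the polynomial terms cancel. What remains is
\[
(S-A)\,dZ=\mu(da)+\frac{e}{S-A}\,da\ \ge\ 0 .
\]
So $Z$ is non-decreasing. As $\ell\downarrow0$ we have $Q=A\ell+O(\ell^2)$, $c(\ell)=\ell^{-1}+O(\ell)$ and $S=\ell^{-2}+O(1)$. Hence $N'=2QA+2(c(\ell)A-SQ)-A'$ stays bounded and $Z\to0$. It follows that $Z\ge0$ and $N'\ge0$.

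\emph{The range $a\ge a_*$.} Write $d=d(a)$, $c_1=c(d)$ and $c_2=c(\ell)$, so that $A-S=c_1^2-c_2^2\ge0$. The Lipschitz property gives $q(a-t)\ge\sigma(d+t)$. With the addition formula for $\coth$ we get
\[
P\ge c_1-c(d+\ell)+c_2=c_1+c_2-\frac{c_1c_2+\frac14}{c_1+c_2}=\frac{c_1^2+c_1c_2+c_2^2-\frac14}{c_1+c_2}.
\]
Consequently
\[
2P(A-S)\ge2(c_1^3-c_2^3)-\tfrac12(c_1-c_2)=\rho(A)-\rho(S).
\]
Since $S'=-\rho(S)$, formula \eqref{Nprime} yields $N'\ge\rho(A)-A'\ge0$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}(a).} We use the following comparison principle. Let $u$ and $v\ge0$ be continuous on a compact interval, with $u\le v$ at the endpoints. If $-u''+u+6u^2\le-v''+v+6v^2$ on the open set $\{u>v\}$, then $u\le v$. Indeed, on a component of that set $u-v$ would be positive, convex and zero at both ends.

For $[s,t]\subset I$ put $\Sigma_{s,t}(x)=\sigma(x-s)+\sigma(t-x)$. This function is infinite at $s$ and $t$, and by \eqref{ids} it satisfies $-\Sigma''+\Sigma+6\Sigma^2\ge0$.

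\emph{Existence.} Let $m$ be the right-hand side of \eqref{lower}, and let compact intervals $I_n$ increase to $I$. Let $q_n$ minimize the strictly convex, coercive functional
\[
\int_{I_n}\big(\tfrac12u'^2+\tfrac12u^2+2|u|^3\big)dx-\int_{I_n}u\,d\mu
\]
over the $u\in H^1(I_n)$ that equal $m$ at the endpoints. Then $-q_n''+q_n+6|q_n|q_n=\mu$. So $q_n$ is concave wherever it is negative, and hence $q_n\ge0$. Comparison with $\sigma(x-\alpha)$ and $\sigma(\beta-x)$ gives $q_n\ge m$. A second comparison then gives $q_{n+1}\ge q_n$ on $I_n$.

Let $[s,t]\subset I_n$, and let $v\ge0$ solve $-v''=\mu$ on $(s,t)$ with zero boundary values. Comparison gives $q_n\le v+\Sigma_{s,t}$. Thus the $q_n$ are locally uniformly bounded and, by the equation, locally uniformly Lipschitz. They increase to a solution of \eqref{ode} that is at least $m$.

\emph{Uniqueness.} Let $q_1$ and $q_2$ be two solutions and put $u=q_1-q_2$. Then $u\in C^2$ and
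\[
u''=u+6u^2+12q_2u .
\]
Comparison gives $u\le\Sigma_{s,t}$ for all $[s,t]\subset I$, and therefore
\begin{equation}\label{KO}
u(x)\le\sigma(x-\alpha)+\sigma(\beta-x).
\end{equation}
Put $z(x)=-\sigma'(x-\alpha)-\sigma'(\beta-x)\ge0$, omitting the terms for infinite endpoints. Since $\sigma'''=(1+12\sigma)\sigma'$ and $q_2$ satisfies \eqref{lower}, we have $z''\le(1+12q_2)z$. For $\varepsilon>0$, the function $u-\varepsilon z$ is therefore strictly convex wherever it is positive. Its upper limit at either end of $I$ is at most $0$, by \eqref{KO} and because $\sigma(t)\sim t^{-2}$ and $-\sigma'(t)\sim2t^{-3}$ as $t\downarrow0$. Hence $u\le\varepsilon z$. So $u\le0$, and $u=0$ by symmetry. \hfill$\Box$

\medskip\noindent\emph{Proof of Theorem~\ref{main}(b).} Assume (ii). Since $\log g\to-\infty$ at a finite endpoint, $q$ is unbounded there, and both lemmas apply. By \eqref{lower} and part (a), $q=q_{I,\mu}$ with $\mu=q+6q^2-q''$, which gives (iii). Conversely, in (iii) the bound \eqref{lower} makes the integral in \eqref{canon} diverge at finite endpoints, which gives (ii). The uniqueness of the parameters is clear.

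(ii)$\Rightarrow$(i). For $x\notin I$ we have $h(x,\cdot)=0$. Let $x\in I$. By \eqref{hww} and Lemma~\ref{lemTwo}, $h$ is non-increasing and convex in $w$ as long as $x\pm y\in I$. If this range of $y$ is bounded, then $h$ tends to $0$ at its end and vanishes afterwards. Both properties therefore hold on $[2,\infty)$.

(i)$\Rightarrow$(ii). By Proposition~\ref{propLB}, $g$ is logconcave. Let $I$ be the interior of $\{g>0\}$. If $\beta<\infty$, choose $x\in I$ closer to $\beta$ than to $\alpha$. The function $h(x,\cdot)$ is continuous for $y>0$ and vanishes for $y>\beta-x$, while $g(2x-\beta)>0$. Hence $g(\beta-)=g(\beta)=0$. The endpoint $\alpha$ is treated in the same way.

Let $g_\varepsilon$ be the convolution of $g(x)e^{-\varepsilon x^2}$ with the centred normal density of variance $\varepsilon$. It is smooth and positive on $\RR$, and by Proposition~\ref{propLB} it corresponds to an $\HM_2$ function. Since $g$ is bounded by an exponential function, $g_\varepsilon\to g$ locally uniformly on $I$. Put $q_\varepsilon=-(\log g_\varepsilon)''\ge0$. By \eqref{hww} the associated function $N_\varepsilon$ is nonnegative, and Taylor's formula gives
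\[
N_\varepsilon(x+\tfrac\ell2,x-\tfrac\ell2)=\tfrac16\big(q_\varepsilon+6q_\varepsilon^2-q_\varepsilon''\big)(x)\,\ell^2+o(\ell^2).
\]
So $q_\varepsilon$ satisfies \eqref{ineq} on $\RR$. It is not identically zero because $g_\varepsilon$ is integrable. By Lemma~\ref{lemLip}, $q_\varepsilon=\sigma(d_\varepsilon)$, and for $\eta>0$
\[
\int_x^{x+\eta}q_\varepsilon\ \ge\ c(d_\varepsilon(x))-c(d_\varepsilon(x)+\eta)\ \ge\ c(d_\varepsilon(x))-c(\eta).
\]
The left-hand side is a difference of two slopes of the concave function $\log g_\varepsilon$. For $x$ in a compact subset of $I$ and a fixed small $\eta$, it stays bounded as $\varepsilon\to0$. Hence the $q_\varepsilon$ are locally uniformly bounded on $I$, and so are their derivatives, since $|q_\varepsilon'|\le\rho(q_\varepsilon)$. A subsequence converges locally uniformly to a continuous $q$. Then $-(\log g)''=q$, so $g\in C^2(I)$, and \eqref{ineq} passes to the limit. \hfill$\Box$

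\section{Results for general orders}\label{secgeneral}

\subsection{Products of independent variables}

The following extension of Proposition~\ref{propLB} was conjectured in \cite[Section 5]{BB}.

\begin{theorem}\label{thmprod}
Let $k\ge1$ be real, and let $X_1,X_2\sim\HM_k$ be independent. Then $X_1X_2\sim\HM_k$ and $X_1/X_2\sim\HM_k$.
\end{theorem}

The hyperbolic substitution below is Bondesson's. The new point is that the kernel in \eqref{repr} is that of the Abel transform on a hyperbolic space of dimension $2k+1$. The convolution formula \eqref{nconv} is known in that setting \cite{FK}, and we include a short derivation.

\begin{proof}
Let $\Theta$ have density proportional to $(1-\theta^2)^{k-1}$ on $(-1,1)$. For $r>0$ put $Z_r=\cosh r+\Theta\sinh r$. A change of variables shows that $\log Z_r$ has the density $e^{ky}n_r(y)$, where $n_r(y)$ is a positive multiple of $(\cosh r-\cosh y)_+^{k-1}$.

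Let $R_n$ be the Gegenbauer polynomial of degree $n$ and index $k$, normalized by $R_n(1)=1$. Laplace's integral and Gegenbauer's product formula \cite[18.10.4, 18.17.5]{DLMF} are polynomial identities. For arguments larger than $1$ they read
\[
E(Z_r^n)=R_n(\cosh r),\qquad R_n(\cosh r)R_n(\cosh s)=E\big(R_n(\cosh T)\big),
\]
where $T>0$ is defined by $\cosh T=\cosh r\cosh s+\Theta\sinh r\sinh s$. Bounded rvs are determined by their moments. So the product of independent copies of $Z_r$ and $Z_s$ is distributed as $Z_t$ with $t$ drawn independently from the law of $T$. Cancelling the factor $e^{ky}$, we get
\begin{equation}\label{nconv}
n_r*n_s=E(n_T)\quad\text{almost everywhere}.
\end{equation}

Let $g_i$ be the density of $\log X_i$ and let $g=g_1*g_2$, with associated functions $h_i$ and $h$. By \eqref{repr}, each $h_i(x,\cdot)$ is a nonnegative mixture of the $n_r$. The mixing measure is a fractional derivative of $h_i(x,\cdot)$ and so depends measurably on $x$. Write $g(x+y)g(x-y)$ as a double integral and substitute $(x'+y',x'-y')$ for the two variables of integration. This gives
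\[
h(x,\cdot)=2\int_\RR h_1(x',\cdot)*h_2(x-x',\cdot)\,dx' .
\]
By \eqref{nconv} and Tonelli's theorem, $h(x,\cdot)$ equals a mixture of the $n_r$ almost everywhere. Since $g$ is continuous and the mixture is right-continuous in $w$, \eqref{repr} holds for every $w$. For the ratio, replace $X_2$ by $1/X_2$.
\end{proof}

\subsection{Infinite divisibility of gamma mixtures}

Scale mixtures of $\Gam(r)$ distributions need not be ID when $r>2$. The next theorem determines exactly how far an $\HM_k$ mixing density raises this bound. Proposition~\ref{propK} may be read as its limiting case $k=0$.

\begin{theorem}\label{thmID}
Let $k\ge1$ and $r>0$ be real, and let $Y\sim\Gam(r,1)$. Let $\mathcal M$ be the set of distributions of $YX$, or equivalently of $Y/X$, with $X\sim\HM_k$ independent of $Y$. Then
\[
\mathcal M\subset\GGC\iff r\le k,\qquad
\mathcal M\subset T_2\iff r\le k+1,\qquad
\mathcal M\subset\mathrm{ID}\iff r\le k+2 .
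\]
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The first case is Proposition~\ref{propBB}. Let $n\in\{1,2\}$ and $r\le k+n$. If $r\le n$, then $Y$ is a scale mixture of $\Gam(n)$ distributions, and Proposition~\ref{propK} applies. So let $j=r-n\in(0,k]$.

We may multiply the density $f$ of $X$ by $e^{-\eta(x+1/x)}$, normalize, and let $\eta\to0$ at the end. Thus we may assume that $X$ has moments of all real orders. Let $X'\sim\HM_k$ have density proportional to $x^nf(x)$, and let $Y'\sim\Gam(j,1)$ be independent of it. By Proposition~\ref{propBB}, $Y'/X'$ is a $\GGC$, and its left-extremity is $0$. Its LT $\phi(s)$ is proportional to $\int(x+s)^{-j}x^rf(x)\,dx$. Hence the LT of $Y/X$ is
\[
\int\Big(\frac x{x+s}\Big)^rf(x)\,dx=\frac{\phi^{(n)}(s)}{\phi^{(n)}(0)} .
\]
Put $V(s)=\int(s+t)^{-1}U(dt)$, so that $-\phi'=\phi V$ and $\phi''=\phi\,(V^2-V')$. The function $V(s)/V(0)$ is the LT of a $\Gam(1)$ mixture. Further,
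\[
V^2-V'=\iint\!\int_0^1\frac{d\theta\,U(dt)\,U(dt')}{(s+\theta t+(1-\theta)t')^2}+\int\frac{U(dt)}{(s+t)^2}
\]
is finite at $s=0$ and is proportional to the LT of a $\Gam(2)$ mixture. By Proposition~\ref{propK}, $Y/X$ belongs to $T_2$ if $n=1$ and is ID if $n=2$.

\emph{Necessity.} Let $\delta=r-k>0$. Let $X_N$ have the $\HM_k$-density proportional to $(x-1)_+^{k-1}x^{N-r}e^{-Nx/2}$. The LT of $Y/X_N$ is finite for $s>-1$. At $s=z-1$ it is a constant multiple of
\[
\Phi_N(z)=\int_0^\infty(z+t)^{-r}t^{k-1}G(t)^N\,dt,\qquad G(t)=(1+t)e^{-t/2}.
\]
Put $M_N=\int_{N^{-2}}^\infty t^{-\delta-1}G(t)^Ndt$ and define $\varepsilon_N$ by $B(k,\delta)\,\varepsilon_N^{-\delta}=M_N$. Since $G(1)>1$, $M_N$ grows exponentially, and so $N^2\varepsilon_N\to0$. We claim that
\begin{equation}\label{limit}
\Phi_N(\varepsilon_N\zeta)/M_N\ \longrightarrow\ 1+\zeta^{-\delta}
\end{equation}
locally uniformly on $\mathbb C\setminus(-\infty,0]$. For $t\ge N^{-2}$ we have $(\varepsilon_N\zeta+t)^{-r}=t^{-r}(1+o(1))$ uniformly, which gives the term $1$. For $t\le N^{-2}$ we have $G(t)^N=1+O(1/N)$. The substitution $t=\varepsilon_N\tau$ and the formula $\int_0^\infty(\zeta+\tau)^{-r}\tau^{k-1}d\tau=B(k,\delta)\zeta^{-\delta}$ then give the second term.

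If $\delta>1$, the limit vanishes at the non-real point $e^{i\pi/\delta}$. By Hurwitz's theorem $\Phi_N$ has a non-real zero for large $N$, so $Y/X_N$ is not in $T_2$.

If $\delta>2$, this zero has positive real part. The LT of an ID law has no zeros in an open half-plane in which it converges \cite[Theorem 25.17]{Sato}. So $Y/X_N$ is not ID for large $N$.

Finally, suppose that $Y/X_N$ is a $\GGC$. As its LT is finite for $s>-1$, its measure $U$ is carried by $[1,\infty)$. Then $-z\Phi_N'(z)/\Phi_N(z)=\int z(z+t-1)^{-1}U(dt)$ is non-decreasing, so $\log\Phi_N$ is concave in $\log z$. But $\log(1+\zeta^{-\delta})$ is strictly convex in $\log\zeta$. By \eqref{limit}, $Y/X_N$ is not a $\GGC$ for large $N$.
\end{proof}

\subsection{Powers of $\HM_k$ functions}

Bondesson and Simon \cite[Remark 4(a)]{BS} ask whether $f\in\HM_k$ implies $f^p\in\HM_k$ for all $p\ge1$. This is clear for $k\le2$, and for integer $p$ when $k$ is an integer. In general the answer is no.

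\begin{theorem}\label{thmpow}
Let $p>1$ be a non-integer. For every sufficiently large integer $k$ there is an $f\in\HM_k$ with $f^p\notin\HM_k$.
\end{theorem}

\begin{proof}
Let $0<a<1$ and $V\sim\Gam(a,1)$, and put $f(s)=E\big((1-sV)_+^{k-1}\big)$. For $0<\gamma<a$, the function $s^{\gamma-1}f(s)$ is proportional to the density of a $\mathrm{Beta}(\gamma,k)$ rv divided by an independent $\Gam(a-\gamma,1)$ rv. So $f\in\HM_k$ by Proposition~\ref{propLB}.

The function $f$ is of class $C^k$ on $[0,\infty)$. Its Taylor polynomial of order $k$ at $0$ is $1+aB(-s)$, where
\[
B(z)=\sum_{j=1}^{k-1}b_jz^j,\qquad b_j=\binom{k-1}{j}(a+1)\cdots(a+j-1).
\]
Suppose that $F=f^p$ is $\HM_k$. Taking $w=s/u$ in \eqref{repr} and letting $u\to0$ shows that $F(s)F(0)$ is $k$-monotone in $s$. Hence $(-1)^kF^{(k)}(0)\ge0$, that is,
\begin{equation}\label{coef}
\sum_{n=2}^k\binom pn a^nB_n\ \ge\ 0,
\end{equation}
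where $B_n$ is the coefficient of $z^k$ in $B(z)^n$. We shall choose $a$ so that \eqref{coef} fails.

The number $b_j$ lies between $(k-1)\cdots(k-j)/k$ and $(k-1)\cdots(k-j)$. Thus, uniformly in $j$ and $a$,
\[
\log b_j=j\log k+k\Lambda(j/k)+O(\log k),\qquad\Lambda(\tau)=\int_0^\tau\log(1-t)\,dt .
\]
Now $B_n$ is the sum of $b_{j_1}\cdots b_{j_n}$ over at most $k^n$ tuples with sum $k$, and $\Lambda$ is concave. It follows that $B_n\le k^{k+n}$ for all $n$, and that for fixed $n\ge2$
\[
B_n=k^k\exp\big(k\lambda(n)+O(\log k)\big),\qquad\lambda(n)=n\Lambda(1/n).
\]
The function $\lambda$ is increasing and strictly concave on $(1,\infty)$. Let $m=\lfloor p\rfloor+2$, so that $\binom pm<0$, and put $\kappa=\lambda'(m)>0$ and $a=e^{-\kappa k}$. Then $\lambda(n)-\kappa n$ has its only maximum at $n=m$.

Fix $n_0>m$ with $-\kappa n_0<\lambda(m)-\kappa m$. The coefficients $\binom pn$ are bounded, so the terms of \eqref{coef} with $n\ge n_0$ add up to $O(k^k(ka)^{n_0})$. This sum, and each of the terms with $n<n_0$ and $n\ne m$, is exponentially smaller than the term with $n=m$. That term is negative, so \eqref{coef} fails for large $k$.
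\end{proof}

\section{Applications}\label{secappl}

Theorems~\ref{main} and \ref{thmID} combine into a pointwise test for infinite divisibility.

\begin{corollary}\label{cor}
Let the density of $X$ satisfy condition {\rm(ii)} of Theorem~\ref{main}, and let $Y\sim\Gam(r,1)$ be independent of $X$. Then $YX$ and $Y/X$ are $\GGC$s for $r\le2$, belong to $T_2$ for $r\le3$, and are ID for $r\le4$. None of these bounds can be raised.
\end{corollary}

In the same way, the $\HM_2$ hypothesis on the Krein measure in \cite[Section 4.1]{BB}, which makes the length of an excursion straddling an exponential time a $\GGC$, can now be checked by \eqref{ineq}.

\begin{examples}
\begin{enumerate}
\item Let $f(x)=Cx^\gamma\exp(-x^\delta-\frac\kappa2(\log x)^2)$ with $\delta>1$ and $\kappa>0$. Here $q=\kappa+t$ with $t=\delta^2e^{\delta x}$. Condition \eqref{ineq} reads $\delta^2t\le\kappa+t+6(\kappa+t)^2$ for all $t>0$. Hence
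\[
f\in\HM_2\iff24\kappa\ge(\delta-\delta^{-1})^2 .
\]
None of these densities lies in the subclass studied in \cite{BS}, since $q''\le q$ fails for large $x$.
\item Let $\mu=0$. For $I=\RR$ we get $q=0$ and $f(x)=Cx^\gamma$. For $I=(-\infty,0)$ we get $q(x)=\sigma(-x)$ and $f(x)=Cx^\gamma(1-x)_+$. For bounded $I$ we get $q(x)=\wp(x-\alpha)-\frac1{12}$, where $\wp$ is a Weierstrass function with invariant $g_2=\frac1{12}$ and real period $\beta-\alpha$. This last case gives compactly supported $\HM_2$-densities with no nontrivial factorization.
\end{enumerate}
\end{examples}

\section{Final comments}\label{secfinal}

The representation problem remains open for $k\ge3$. Theorem~\ref{main} suggests a possible answer. For smooth $g$, write $D^ng\cdot g$ for the Hirota derivative $\partial_y^nh(x,y)|_{y=0}$. Expanding $h$ in powers of $w-2$ shows that a smooth $\HM_k$ function satisfies
\[
(-1)^jD^2(D^2-1)\cdots\big(D^2-(j-1)^2\big)\,g\cdot g\ \ge\ 0,\qquad j=1,\dots,k .
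\]
For $j=1$ and $j=2$ the left-hand side equals $2g^2q$ and $2g^2(q+6q^2-q'')$, respectively. We do not know whether these inequalities, imposed on the whole line, imply $\HM_k$ for $k\ge3$. The proof of Lemma~\ref{lemTwo} rests on the first-order bound of Lemma~\ref{lemLip}, for which we have no substitute at higher orders.

It would also be of interest to find the smallest $k$ for which Theorem~\ref{thmpow} holds with some $p>1$, and the bound on $r$ in Theorem~\ref{thmID} that corresponds to self-decomposability.

\end{document}
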